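\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\begin{document}
\title{Draft Rules without Priorities:\\ Characterizations and Impossibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coreno and Balbuzanov characterize the round-robin draft by respect for a priority (RP), envy-freeness up to one object (EF1), non-wastefulness (NW), and resource monotonicity (RM). We drop both fairness axioms. Every efficient and resource monotonic rule is a \emph{trading draft}, which is determined by its bundle sizes alone. With two agents, every trading draft has both properties. With any number of agents, we find all such rules whose bundle sizes do not depend on the reports: they are picking sequences, preceded by a phase in which only two agents take part. The characterization of the draft follows as a special case. Coreno and Balbuzanov also conjecture that NW, EF1, and weak strategy-proofness are incompatible. We prove this for two agents, and for any number of individually rational agents who may declare objects unacceptable. Finally, for any number of agents, the worst-case envy of a strategy-proof non-wasteful rule grows linearly in the number of objects.
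\end{abstract}

\section{Introduction}

In a draft, agents choose indivisible objects in turn, following the same order in every round. Sports leagues assign new players this way, and heirs and students use similar procedures. \citet{CB}, henceforth CB, show that the draft is the only allocation rule that respects a priority (RP), is envy-free up to one object (EF1), is non-wasteful (NW), and is resource monotonic (RM). The first two axioms express competitive balance. Outside sports they are less compelling: heirs have no natural priority order, and claims need not be equal. This paper asks what remains of CB's results without them.

Our first result is that the turn-taking structure comes from efficiency and RM alone. Fix the preferences and record \emph{how many} objects each agent receives from each set of available objects. We call this record a \emph{schedule}. Theorem~\ref{t:structure} shows that the schedule of an efficient and resource monotonic rule determines \emph{which} objects each agent receives, through a procedure that we call a \emph{trading draft}. With two agents the converse holds for every schedule, so we obtain all efficient and resource monotonic rules. Theorem~\ref{t:regular} gives an exact characterization for any number of agents when bundle sizes do not depend on the reports. This condition is much weaker than the conjunction of RP, EF1, and NW, which fixes the sizes outright. Efficiency is stronger than NW, but it is needed only when the schedule distinguishes between sets of equal size. Hence our results contain CB's characterization.

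We then turn to incentives. CB show that NW, EF1, and weak strategy-proofness are incompatible if one adds either RP or efficiency, and they conjecture that neither addition is needed. Theorem~\ref{t:six} proves the conjecture for two agents, using six objects. Corollary~\ref{c:unacc} deduces it for every number of agents in CB's model with unacceptable objects, under individual rationality. Theorem~\ref{t:many} treats every number of agents in the basic model. It rules out EF1, and any constant bound on envy, for non-wasteful rules that are strategy-proof even just for lexicographic preferences. For weak strategy-proofness itself, with three or more agents in the basic model, the conjecture remains open.

Section~\ref{s:model} presents the model and defines trading drafts. Section~\ref{s:results} states the main results, Section~\ref{s:unacc} allows unacceptable objects, and Section~\ref{s:concl} concludes. The proofs are in Appendix~\ref{s:proofs}.

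\subsection{Related Literature}

Outcomes of picking sequences are efficient \citep{BK}, and picking sequences are resource monotonic (see \citealp{CSS}). For a fixed set of objects, \citet{CY} characterize them by NW, neutrality, and a form of Maskin monotonicity. They also report that \citet{Aziz} characterizes fixed picking sequences when the set of objects varies. We have not seen that paper, and we claim no novelty for the case of Theorem~\ref{t:structure} in which the rule is a fixed picking sequence. The classes characterized here are larger: a trading draft may treat objects asymmetrically and need not follow any fixed sequence.

Trading drafts use Gale's top trading cycles \citep{SS}, with ownership that evolves as in \citet{Papai}. The closest antecedent of Theorems~\ref{t:structure} and~\ref{t:regular} other than CB is \citet{EK04}. When each agent receives at most one object, they show that efficiency, RM, and independence of irrelevant objects lead to rules built from dictators and two-agent exchanges. Our Lemma~\ref{l:two} is in the spirit of their result. With multiple objects, \citet{EK03} obtain serial dictatorships from coalitional strategy-proofness, RM, and a stronger notion of efficiency. The proof of Theorem~\ref{t:structure}(a) extends CB's idea of adding objects in the order in which they are picked.

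For two agents, \citet{ABCM} show that no truthful mechanism for additive utilities allocates all objects and is EF1, and \citet{BT} note that the same holds for any constant bound on envy. These results require full strategy-proofness, as does a two-agent result in CB's working paper. \citet{CY} weaken it to weak strategy-proofness, but assume neutrality. Theorem~\ref{t:six} removes that assumption. For more agents, the impossibility results that we know assume RP or efficiency (CB), or both neutrality and non-bossiness \citep{BM,CY}. Theorem~\ref{t:many} assumes none of these. It concerns the ordinal form of EF1, and says nothing about mechanisms that are EF1 only with respect to reported cardinal utilities.

\section{Model and definitions}\label{s:model}

\subsection{Model}

We use CB's model. The set of agents is $N=\{1,\dots,n\}$, where $n\ge2$, and the set $\mathbb O$ of potential objects is countably infinite. A \emph{bundle} is a finite subset of $\mathbb O$. We write $S+x$ for $S\cup\{x\}$. Each agent $i$ has a linear order $\succeq_i$ on $\mathbb O$. A \emph{problem} $(\succeq,X)$ consists of a preference profile and a finite set of available objects. An \emph{allocation} of $X$ is a profile of disjoint subsets of $X$, and a \emph{rule} $\varphi$ chooses an allocation $\varphi(\succeq,X)$ of $X$ for each problem. We allow $X=\emptyset$.

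Bundles are compared by \emph{pairwise dominance}: $S\succeq_i^{PD}T$ if there is an injection $\mu:T\to S$ with $\mu(x)\succeq_i x$ for all $x\in T$. We then say that $S$ \emph{dominates} $T$, and that it does so \emph{strictly} if $S\ne T$. Matching the $r$th best objects of the two bundles gives the equivalent condition
\begin{equation}\label{e:count}
|\{y\in S: y\succeq_i x\}|\ \ge\ |\{y\in T: y\succeq_i x\}|\quad\text{for every object }x.
\end{equation}
A \emph{top segment} of $X$ for agent $i$ is a set consisting of her $k$ best objects in $X$, for some $k\ge0$.

\subsection{Properties of Allocation Rules}

Each property is required at all problems and for all agents.

\begin{property}
A rule is \emph{non-wasteful (NW)} if it assigns all of $X$. It is \emph{efficient (EFF)} if no allocation $B\neq\varphi(\succeq,X)$ of $X$ has $B_i\succeq_i^{PD}\varphi_i(\succeq,X)$ for all $i$.
\end{property}

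Since an unassigned object could be given to someone, EFF implies NW.

\begin{property}
A rule is \emph{resource monotonic (RM)} if $X'\subseteq X$ implies $\varphi_i(\succeq,X)\succeq_i^{PD}\varphi_i(\succeq,X')$.
\end{property}

\begin{property}
Let $\pi$ be a strict order on $N$. A rule \emph{respects $\pi$ (RP-$\pi$)} if $i\mathrel\pi j$ implies $\varphi_i(\succeq,X)\succeq_i^{PD}\varphi_j(\succeq,X)$. It is \emph{envy-free up to $c$ objects (EF$c$)} if, for all $i$ and $j$, there is a set $S$ with $|S|\le c$ and $\varphi_i(\succeq,X)\succeq_i^{PD}\varphi_j(\succeq,X)\setminus S$.
\end{property}

\begin{property}
A rule is \emph{size invariant (SI)} if $|\varphi_i(\succeq,X)|$ does not depend on $\succeq$.
\end{property}

Under SI, bundle sizes may be very unequal and may depend on which objects are available.

\begin{property}
Let $S=\varphi_i(\succeq,X)$, and let $S'=\varphi_i((\succeq_i',\succeq_{-i}),X)$ be the result of any other report. A rule is \emph{strategy-proof (SP)} if $S$ always dominates $S'$ under $\succeq_i$, and \emph{weakly strategy-proof (wSP)} if $S'$ never strictly dominates $S$. It is \emph{top strategy-proof (TSP)} if every $\succeq_i$-top segment of $X$ contained in $S'$ is also contained in $S$.
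\end{property}

SP implies both wSP and TSP. TSP also holds whenever truth-telling is optimal for agents who compare bundles lexicographically.

\subsection{Trading Drafts}

A \emph{schedule} $q$ assigns to each bundle $X$ a vector $q(X)\in\mathbb Z_{\ge0}^N$ with coordinate sum $|X|$, such that $X'\subseteq X$ implies $q(X')\le q(X)$. Let $e_j$ be the $j$th unit vector. If $x\notin Y$, then $q(Y+x)=q(Y)+e_j$ for exactly one agent $j$. We call $j$ the \emph{owner of $x$ at $Y$}. The \emph{trading draft} $\varphi^q$ is computed as follows.

\paragraph{Algorithm 1: \textsc{Trading Draft}$(\succeq,X,q)$.}
Start from $Y=\emptyset$, and repeat the following step until $Y=X$.
\begin{enumerate}
\item Each agent points to her best object in $X\setminus Y$. Each object in $X\setminus Y$ points to its owner at $Y$.
\item Each agent on a cycle \emph{picks} the object to which she points, and these objects are added to $Y$.
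\end{enumerate}

Every vertex has one outgoing arrow, so cycles exist and are disjoint. We call the successive sets $Y$ the \emph{states} of the run.

If $q(X)$ depends only on $|X|$, then at each state a single agent owns every object and picks her favorite. Thus $\varphi^q$ is a \emph{picking sequence}. CB's draft $\varphi^\pi$ is the picking sequence that repeats the order $\pi$.

\begin{example}
Let $n=2$, and let each object be local to one of the agents. Under $q$, an even set is split equally. In an odd set, the extra object is due to the agent with more local objects in the set. Suppose that $w,y$ are local to agent~1 and $x,z$ to agent~2. Let agent~1 rank them $x,y,z,w$, and agent~2 rank them $w,y,z,x$. The first step has the cycle $1\to x\to2\to w\to1$, so agent~1 picks $x$ and agent~2 picks $w$. Both then point to $y$. Most objects in $\{w,x,y\}$ are local to agent~1, so she picks $y$. Agent~2 is left with $z$.\hfill$\diamond$
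\end{example}

\section{Main results}\label{s:results}

\subsection{Characterization Results}

If $\varphi$ satisfies NW and RM, then $q^{\succeq}(X)=(|\varphi_i(\succeq,X)|)_{i\in N}$ is a schedule for each profile $\succeq$. The first theorem says that these schedules determine an efficient rule.

\begin{thm}\label{t:structure}
\begin{enumerate}
\item[(a)] If $\varphi$ satisfies EFF and RM, then $\varphi(\succeq,X)=\varphi^{q^\succeq}(\succeq,X)$ for every problem. If $q^\succeq(X)$ depends only on $\succeq$ and $|X|$, then NW suffices in place of EFF.
\item[(b)] If $n=2$, then every trading draft satisfies EFF and RM. Hence a two-agent rule satisfies EFF and RM if and only if, at each profile, it is the trading draft of some schedule.
\end{enumerate}
\end{thm}

With more agents, not every schedule is allowed. Call $q$ \emph{regular} if there are two agents $a,b$ and a number $L\in\{0,1,\dots,\infty\}$ such that
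\begin{enumerate}
\item[(R1)] $q_i(X)=0$ whenever $|X|\le L$ and $i\notin\{a,b\}$; and
\item[(R2)] $q(X)$ depends only on $|X|$ whenever $|X|\ge L$.
\end{enumerate}
In the resulting rule, $a$ and $b$ run a trading draft for the first $L$ picks, and a fixed picking sequence then takes over.

\begin{thm}\label{t:regular}
For every $n\ge2$, a rule satisfies EFF, RM, and SI if and only if it equals $\varphi^q$ for a regular schedule $q$.
\end{thm}

The three properties are independent, as the following rules show.

\paragraph{Efficient (EFF).} Fix a recipient for each object, using at least two agents, and always give each object to its recipient. This rule satisfies NW, RM, and SI, but not EFF. So EFF cannot be weakened to NW in Theorem~\ref{t:regular}.

\paragraph{Resource monotonic (RM).} Give all of $X$ to agent~1 if $|X|$ is odd, and to agent~2 otherwise. This rule satisfies EFF and SI, but not RM.

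\paragraph{Size invariant (SI).} Give all of $X$ to agent~1 at one profile, and to agent~2 at all others. This rule satisfies EFF and RM, but not SI.

\medskip
The fairness axioms can now be added one at a time. Each is simply a restriction on the schedule. Call $q$ \emph{balanced} if $q_j(X)\le q_i(X)+1$ for all $i$, $j$, and $X$. Call it \emph{$\pi$-ordered} if $q_i(X)\ge q_j(X)$ for all $X$ whenever $i\mathrel\pi j$.

\begin{prop}\label{p:fair}
The rule $\varphi^q$ satisfies EF1 if and only if $q$ is balanced. It satisfies RP-$\pi$ if and only if $q$ is $\pi$-ordered.
\end{prop}

The only balanced and $\pi$-ordered schedule is that of $\varphi^\pi$. A rule satisfying RP-$\pi$, EF1, NW, and RM therefore has this schedule at every profile, and Theorem~\ref{t:structure}(a) shows that it equals $\varphi^\pi$. Theorem~\ref{t:regular} and Proposition~\ref{p:fair} give the converse. This recovers CB's Theorem~1.

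Without RP, the answer depends on the number of agents. For $n=2$, a rule satisfying EFF, RM, and EF1 may award the extra object of each odd set arbitrarily. For $n\ge3$, a balanced regular schedule has $L\le2$, which gives the following.

\begin{cor}\label{c:balanced}
Let $n\ge3$. A rule satisfies EFF, RM, SI, and EF1 if and only if it is a picking sequence in which every agent picks once per round, with one optional modification. The first two pickers may have fixed complementary sets of objects on which each has precedence: if they have the same favorite, the one with precedence takes it and the other picks next.
\end{cor}

\subsection{Impossibility Results}

CB's Theorems~2 and~3 show that NW, EF1, and wSP are incompatible with RP and with EFF, respectively. With two agents, the three properties already conflict with one another.

\begin{thm}\label{t:six}
If $n=2$, no rule satisfies NW, EF1, and wSP. The conflict arises on every set of six objects.
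\end{thm}

The proof repeatedly strengthens the guarantee that EF1 gives to each agent, until the two guarantees cannot both be met.

Four objects would not suffice. Indeed, if $|X|=2n$, split $X$ into two fixed sets of size $n$. Let the agents pick once from each set, in opposite orders. This is a booster draft \citep{Caspari}, and it satisfies NW and SP. It is EF1 because each agent picks before any given rival in one of the two sets.

Such constructions fail when there are many objects, whatever the number of agents.

\begin{thm}\label{t:many}
Let $n\ge2$ and $c\ge1$, and put $d=(n-1)c$. Suppose that $\varphi$ satisfies NW and EF$c$ at all problems whose set of available objects is $X$.
\begin{enumerate}
\item[(a)] If $|X|\ge27nd^2$, then $\varphi$ violates TSP on $X$.
\item[(b)] If $|X|\ge35n^2d$, then $\varphi$ violates SP on $X$.
\end{enumerate}
In particular, for no $n\geq 2$ and $c\geq 1$ does a rule satisfy NW, EF$c$, and TSP.
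\end{thm}

By part~(b), a strategy-proof non-wasteful rule can be EF$c$ on $X$ only if $c>|X|/(35n^3)$. Every rule is EF$c$ on $X$ for $c=|X|$, so this linear order of growth is optimal for fixed $n$.

The idea of the proof is to let two agents rank first two random sets that share exactly one object. Each agent must then receive the shared object with probability greater than one half.

\section{Unacceptable objects}\label{s:unacc}

In CB's extended model, each agent also declares which objects are acceptable to her, and dominance ignores unacceptable objects. A rule is \emph{individually rational (IR)} if it gives agents only acceptable objects. It satisfies NW$^*$ if it assigns every available object that someone finds acceptable. In this model the conjecture holds for every population.

\begin{cor}\label{c:unacc}
For every $n\ge2$, no rule satisfies IR, NW$^*$, EF1, and wSP.
\end{cor}

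\section{Conclusion}\label{s:concl}

Efficiency and resource monotonicity force a rule to be a trading draft. The competitive-balance axioms then serve only to select its schedule. The conflict between fairness and incentives likewise does not depend on a priority order.

Two questions remain for $n\ge3$. First, without SI we have shown that efficient and resource monotonic rules are trading drafts, but we have not determined which profile-dependent schedules can occur. Second, CB's conjecture in the basic model is proved here with TSP or SP in place of wSP, but not for wSP itself.

\appendix
\section{Proof Appendix}\label{s:proofs}

We omit $\succeq$ from the notation when it is fixed. In any run of Algorithm~1, an agent picks her objects in decreasing order of preference. She also prefers each pick to every other object that was unassigned at the start of that step. Part~(b) of the first lemma adapts CB's Lemma~1.

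\begin{lem}\label{l:run}
Let $A$ be the allocation held at a state $Y$ of \textsc{Trading Draft}$(\succeq,X,q)$.
\begin{enumerate}
\item[(a)] $|A_i|=q_i(Y)$ for all $i$.
\item[(b)] If $B$ is an allocation of $X$ with $B_i\succeq_i^{PD}A_i$ for all $i$, then $A_i\subseteq B_i$ for all $i$.
\end{enumerate}
In particular, $\varphi^q$ satisfies SI and EFF.
\end{lem}

\begin{proof}
(a) Consider a step from a state $Z$. Let $K$ and $C$ be the sets of agents and objects on cycles, so $|K|=|C|$. Each $i\in K$ owns an object of $C$ at $Z$. Monotonicity gives $q(Z\cup C)\ge q(Z)+\sum_{i\in K}e_i$. The two sides have the same coordinate sum, so they are equal. The claim follows by induction.

(b) We use induction over the steps leading to $Y$. Suppose that $B$ gives every object picked in an earlier step to the agent who picked it. Let $s$ be picked in the current step, as agent $i$'s $r$th pick. By dominance, $B_i$ contains $r$ objects at least as good for $i$ as $s$. All objects of $X$ that she prefers to $s$ were picked earlier, and $B_i$ contains exactly $r-1$ of the objects picked earlier. Hence $s\in B_i$.

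Taking $Y=X$ gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:structure}}]
(a) Fix $(\succeq,X)$ and put $q=q^\succeq$. We show that the allocation held at each state $Y$ of the run on $X$ equals $\varphi(Y)$. This is clear for $Y=\emptyset$.

Suppose that $A=\varphi(Y)$ is held at $Y$. Let the agents in $K$ pick the objects in $C$ at the next step, producing $A^+$. By RM and Lemma~\ref{l:run}(b), $A_i\subseteq\varphi_i(Y\cup C)$ for all $i$. By the definition of $q$ and Lemma~\ref{l:run}(a), $|\varphi_i(Y\cup C)|=|A_i^+|$. So $\varphi(Y\cup C)$ is obtained from $A$ by giving one object of $C$ to each agent in $K$. The allocation $A^+$ does the same and gives each of these agents her best object in $C$. Thus $A^+_i$ dominates $\varphi_i(Y\cup C)$ for all $i$, and EFF gives $\varphi(Y\cup C)=A^+$.

If $q$ depends only on cardinality, then $|C|=|K|=1$, and the last equality holds without EFF.

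(b) EFF follows from Lemma~\ref{l:run}. For RM, let $X'\subseteq X$, $A=\varphi^q(X)$, and $A'=\varphi^q(X')$. Suppose that $A_1$ does not dominate $A_1'$; the argument for agent~2 is symmetric. By \eqref{e:count}, there is $t\in X$ such that $T=\{y\in X:y\succeq_1t\}$ satisfies
\begin{equation}\label{e:viol}
|A_1'\cap T|>|A_1\cap T|.
\end{equation}
Choose the $\succeq_1$-best such $t$. Then $t\in A_1'\setminus A_1$, and so $t\in A_2$.

Let $Y'$ be the state of the run on $X'$ just after $t$ is picked. At $Y'$, agent~1 holds exactly $A_1'\cap T$. Let $Y$ be the first state of the run on $X$ that contains $T$. Until $Y$ is reached, agent~1 points only to objects in $T$, so at $Y$ she holds exactly $A_1\cap T$. By Lemma~\ref{l:run}(a), inequality \eqref{e:viol} says that $q_1(Y')>q_1(Y)$.

We claim that $Y'\subseteq Y$. Agent~1's objects at $Y'$ lie in $T\subseteq Y$. Agent~2 prefers each of her objects at $Y'$ to $t$, because she picked them while $t$ was unassigned. In the run on $X$ she picks $t$, so all these objects are picked before $t$ in that run. Since $t\in Y$, they belong to $Y$. This proves the claim. Hence $q_1(Y')\le q_1(Y)$, a contradiction.

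EFF and RM compare only problems with the same profile. The equivalence therefore follows from what we have proved and part~(a).
\end{proof}

The next lemma is the source of the restriction to two agents in (R1).

\begin{lem}\label{l:two}
Let $\varphi$ satisfy EFF, RM, and SI, with schedule $q$. If objects $x,u\notin W$ have different owners $a,b$ at $W$, then $q_h(W)=0$ for every $h\notin\{a,b\}$.
\end{lem}

\begin{proof}
Suppose that $q_h(W)\ge1$ for some $h\notin\{a,b\}$. Choose $t\in W$. Partition $W\setminus\{t\}$ into sets $B_i$ with $|B_h|=q_h(W)-1$ and $|B_i|=q_i(W)$ for $i\ne h$. Consider a profile in which every agent $i$ ranks $B_i$ first, agents $a$ and $b$ rank $t$ next, and agent $h$ ranks $x$ and $u$ next.

At $W+x$, the bundle sizes are $q(W)+e_a$. Giving $B_a+t$ to $a$, $B_h+x$ to $h$, and $B_i$ to every other agent gives everyone her best available bundle of the prescribed size. By EFF, this allocation is $\varphi(W+x)$. In the same way, $\varphi_b(W+u)=B_b+t$.

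Now $B_a+t$ consists of agent $a$'s best objects in $\mathbb O$, so any bundle that dominates it contains it. The same holds for $B_b+t$ and agent $b$. By RM, both agents receive $t$ at $W+x+u$, which is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:regular}}]
We begin with the \textbf{``only if''} direction. By SI and Theorem~\ref{t:structure}(a), $\varphi=\varphi^q$ for a single schedule $q$. The \emph{support} of $X$ is the set of agents with $q_i(X)>0$. It grows with $X$. If no support has three agents, then, by taking unions, all supports lie in one pair. In that case $q$ is regular with $L=\infty$. Otherwise, let $L+1$ be the least size of a set whose support has at least three agents.

Call two sets of equal size \emph{neighbors} if they differ in one object. Any two sets of equal size are joined by a chain of neighbors. If $V$ and $V'$ are neighbors with $q(V)\ne q(V')$, then two objects have different owners at $V\cap V'$. By Lemma~\ref{l:two}, the support of $V$ is contained in the set of these two owners.

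Consequently, a set whose support has at least three agents has the same $q$-value as each of its neighbors, and hence as every set of its size. So $q$ takes one value $r$ on all sets of size $L+1$, and $r$ has at least three positive coordinates. Every larger set contains a set of size $L+1$. Thus $q$ is also constant on the sets of each larger size.

Suppose that $q$ is not constant on sets of size $L$. Then there are two different owners $a,b$ at some $W$ with $|W|=L-1$. Both $q(W)+e_a$ and $q(W)+e_b$ are at most $r$. Comparing coordinate sums gives $r=q(W)+e_a+e_b$. By Lemma~\ref{l:two}, $r$ has only two positive coordinates, a contradiction. This proves (R2).

By the choice of $L$, the common support of the sets of size $L$ has at most two agents. Every smaller set is contained in a set of size $L$, so (R1) holds.

For the \textbf{``if''} direction, let $q$ be regular. By Lemma~\ref{l:run}, only RM needs proof. Agents who own nothing never lie on a cycle, so Theorem~\ref{t:structure}(b) covers the case $L=\infty$. Let $L$ be finite.

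The \emph{first phase} of a run consists of the steps taken from states of size less than $L$. Each such step assigns at most two objects, to $a$ and $b$. At states of size at least $L-1$ there is a single owner, who depends only on the size of the state, and one object is assigned. So the first phase of the run on $X$ assigns exactly $\min(L,|X|)$ objects, and a fixed picking sequence follows.

Let $X'\subseteq X$. Let $F_i$ and $F_i'$ be agent $i$'s first-phase picks in the runs on $X$ and $X'$, and let $F$ and $F'$ be their unions over the agents.

\paragraph{Step 1: $F_i$ dominates $F_i'$.}
We have $q(F')\le q(F)$. If $|X|\le L$, this holds because $F'\subseteq X=F$. Otherwise it holds because $|F|=L$ and $F'$ is contained in a set of size $L$. Thus $|F_i'|\le|F_i|$.

Let $\tilde q$ agree with $q$ on sets of size at most $L$, and let it give every further unit to agent~$a$. This is a two-agent schedule, and its runs have the same first phase as those of $q$. By Theorem~\ref{t:structure}(b), for each $k\le|F_i'|$, agent $i$'s $k$th pick from $X$ is at least as good as her $k$th pick from $X'$. This proves Step~1, and it proves RM when $|X'|\le L$.

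\paragraph{Step 2: The remaining picks.}
Suppose that $|X'|>L$, so that $|F_i|=|F_i'|$ for all $i$. Let $y\in X'\setminus F'$. Every agent $i$ prefers all objects in $F_i'$ to $y$. By Step~1 and the equality of sizes, she also prefers all objects in $F_i$ to $y$. Hence $y\notin F$, and so $X'\setminus F'\subseteq X\setminus F$.

From now on the same agent picks in both runs. As long as the unassigned sets are nested, her pick in the run on $X$ is at least as good as her pick in the run on $X'$. Any object left in the smaller run is worse for her than both picks, so the sets remain nested. Together with Step~1, this gives RM.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{p:fair}}]
A bundle cannot dominate a larger one, so the conditions are necessary.

Let $q$ be balanced, and let $i\ne j$. Suppose that $j$ makes her $(r+1)$th pick $s$, with $r\ge1$, in a step ending at state $Y$. Then $q_i(Y)\ge r$. So agent $i$ made her $r$th pick in this step or earlier, and she prefers it to $s$. Mapping $j$'s $(r+1)$th pick to $i$'s $r$th pick for each $r$ proves EF1.

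If $q$ is $\pi$-ordered and $i\mathrel\pi j$, the same argument maps $j$'s $r$th pick to $i$'s $r$th pick. This proves RP-$\pi$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{c:balanced}}]
By Theorem~\ref{t:regular} and Proposition~\ref{p:fair}, the rules in question are the trading drafts of balanced regular schedules. Since $n\ge3$, balance forces $L\le2$. If $L\le1$, the rule is a picking sequence, and balance says that every agent picks once per round.

If $L=2$, then $q=e_a+e_b$ on all sets of size two, and the only further freedom is the choice of an owner in $\{a,b\}$ for each object at $\emptyset$. If $a$ and $b$ have different favorites, Algorithm~1 gives each her favorite. Otherwise it gives the common favorite to its owner, and the other agent picks next.
\end{proof}

We now turn to the impossibility results. Suppose that NW and EF$c$ hold, and let $T$ be a top segment of $X$ for agent $i$. By \eqref{e:count}, each other agent receives at most $c$ more objects of $T$ than $i$ does. Summing over the agents gives
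\begin{equation}\label{e:share}
|T|\ \le\ n\,|\varphi_i(\succeq,X)\cap T|+(n-1)c.
\end{equation}
Throughout, $X$ is fixed, and we consider only preferences that rank $X$ first and order the other objects in a fixed way.

\begin{proof}[\textbf{Proof of Theorem~\ref{t:six}}]
Let $|X|=6$, and suppose that $\varphi$ satisfies NW, EF1, and wSP. Applying \eqref{e:share} to top segments of sizes $2$, $4$, and $6$ shows the following.
\begin{quote}
$(\ast)$ Each agent receives three objects. They include at least one of her top two objects and do not include both of her bottom two.
\end{quote}
The \emph{pattern} of an agent's bundle is the set of ranks of its objects in her report. We write $246$ for $\{2,4,6\}$, and so on. We show that the patterns $246$, $146$, $245$, and $236$ never occur, for either agent at any profile.

Suppose that agent $i$ receives a bundle with one of these patterns, say $V$. Name the objects $1,\dots,6$ in her order of preference, so that her bundle is $V$. The other agent, $j$, receives $X\setminus V$. Let $j$ switch to the ranking in the second column of the table, which puts $X\setminus V$ first. She must still receive $X\setminus V$, since otherwise she would obtain a strictly dominating bundle by reporting her old ranking. So agent $i$ still receives $V$.

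\begin{center}
\begin{tabular}{ccc}
\toprule
$V$ & New ranking of $j$ & Misreport of $i$\\
\midrule
$246$ & $3,5,1,6,2,4$ & $1,3,2,5,4,6$\\
$146$ & $2,3,5,4,6,1$ & $2,1,3,5,4,6$\\
$245$ & $6,1,3,2,4,5$ & $1,3,2,4,6,5$\\
$236$ & $4,5,1,6,2,3$ & $1,4,5,2,3,6$\\
\bottomrule
\end{tabular}
\end{center}

Now let $i$ report the ranking in the third column, and let $S$ be her resulting bundle. By $(\ast)$ for $i$, the set $S$ meets the first pair of the third column and does not contain its last pair. By $(\ast)$ for $j$, it meets the last pair of the second column and does not contain its first pair. In each case we show that $S$ strictly dominates $V$ under $1,\dots,6$, which contradicts wSP.

\medskip\noindent\emph{Case 1: $V=246$.}
The set $S$ meets $13$ and $24$, and it contains neither $46$ nor $35$. If it missed $12$, it would contain $3$ and $4$ but neither $5$ nor $6$, and so have only two objects. If it contained $56$, it would contain neither $3$ nor $4$, hence both $1$ and $2$, and so have four objects. Thus $S$ meets $12$ and does not contain $56$, which means that it dominates $246$. It differs from $246$ because it meets $13$.

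Pattern $246$ therefore never occurs. We use this fact for both agents in the remaining cases.

\medskip\noindent\emph{Case 2: $V=146$.}
The set $S$ meets $12$ and $16$, and it contains neither $46$ nor $23$. Moreover, $S\ne156$ and $S\ne256$, since these would give pattern $246$ to $i$ and to $j$, respectively. If $1\notin S$, then $2,6\in S$ and $3,4\notin S$, so $S=256$. Hence $1\in S$. Since $S$ is neither $156$ nor $146$, it strictly dominates $146$.

\medskip\noindent\emph{Case 3: $V=245$.}
The set $S$ meets $13$ and $45$, and it contains neither $56$ nor $16$. Moreover, $S\ne345$ and $S\ne346$, since these would give pattern $246$ to $i$ and to $j$, respectively. If $6\in S$, then $1,5\notin S$ and $3,4\in S$, so $S=346$. Hence $6\notin S$. Since $S$ is neither $345$ nor $245$, it strictly dominates $245$.

\medskip\noindent\emph{Case 4: $V=236$.}
The set $S$ meets $14$ and $23$, and it contains neither $36$ nor $45$. Suppose that it has only one object in $123$. That object is $2$ or $3$, so $4\in S$, $5\notin S$, and $6\in S$. Since $S$ does not contain $36$, we get $S=246$. This has pattern $246$ in $i$'s misreport, which is impossible. So $S$ has at least two objects in $123$ and dominates $236$. It differs from $236$ because it meets $14$.

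\medskip
Finally, let both agents report $1,\dots,6$. By $(\ast)$, each receives one object from each of $12$, $34$, and $56$. The agent who receives $6$ has the bundle $246$, $146$, $236$, or $136$. The first three have been excluded, and the last leaves $245$ to the other agent. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{c:unacc}}]
Let agents $3,\dots,n$ find every object unacceptable, and let agents $1$ and $2$ find every object acceptable. By IR and NW$^*$, all available objects go to agents $1$ and $2$. On these profiles, the rule is a two-agent rule satisfying NW, EF1, and wSP, contrary to Theorem~\ref{t:six}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{t:many}}]
Put $m=|X|$, and fix the reports of agents $3,\dots,n$ and a reference order on $X$. Let $k=3d$ in part~(a) and $k=4d$ in part~(b).

Choose uniformly at random an object $x\in X$ and two disjoint subsets $B_1,B_2$ of $X\setminus\{x\}$, each of size $k-1$. For $i=1,2$, put $T_i=B_i+x$. Agent $i$ ranks $T_i$ first and $X\setminus T_i$ next, using the reference order within each set. Assuming the relevant incentive property, we show that agent~1 receives $x$ with probability greater than $1/2$. The same argument applies to agent~2, which gives a contradiction.

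Condition on $T_2$. This fixes all reports other than agent~1's, and hence the family $\mathcal M$ of bundles that she can obtain by some report. Given $T_2$, the object $x$ is uniform on $T_2$. Independently of $x$, the set $B_1$ is a uniform subset of $X\setminus T_2$ of size $k-1$. List $B_1$ in random order as $y_1,\dots,y_{k-1}$. Given $x$ and its predecessors, each $y_s$ is uniform on a set of at least $m-2k$ objects.

\medskip
(a) Assume TSP. Call a set \emph{attainable} if it is contained in a member of $\mathcal M$. For an attainable set $S$, let $D(S)$ consist of the objects $y\in X\setminus S$ for which $S+y$ is not attainable.

Suppose that agent~1 ranks $S$ first and $D(S)$ next. By TSP she receives all of $S$, and therefore nothing from $D(S)$. Applying \eqref{e:share} to $S\cup D(S)$ gives
\[
|D(S)|\le(n-1)|S|+d.
\]
In particular, $|D(\emptyset)|\le d$. So $\{x\}$ fails to be attainable with probability at most $d/k=1/3$. If $\{x,y_1,\dots,y_{s-1}\}$ is attainable, then adding $y_s$ destroys attainability with conditional probability at most $((n-1)s+d)/(m-2k)$. Hence $T_1$ fails to be attainable with probability at most
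\[
\frac13+\sum_{s=1}^{k-1}\frac{(n-1)s+d}{m-2k}
\ <\ \frac13+\frac{(9n-3)d^2}{2(m-6d)}\ <\ \frac12 .
\]
The last inequality uses $m-6d\ge(27n-6)d^2$. Whenever $T_1$ is attainable, TSP gives agent~1 all of $T_1$, including $x$.

\medskip
(b) Assume SP. For $S\subseteq X$, put $\rho(S)=\max_{M\in\mathcal M}|M\cap S|$. Say that $S$ \emph{blocks} $y\in X\setminus S$ if $\rho(S+y)=\rho(S)$. By SP and \eqref{e:count}, agent~1 receives exactly $\rho(S)$ objects from each top segment $S$ of her report. So she receives $y$ if and only if the set of objects she ranks above $y$ does not block it. This is the greedy property of matroids \citep{Gale}. We derive the two facts that we need directly.

First, if $S$ blocks $y$, then so does every $S'\supseteq S$ with $y\notin S'$. Indeed, let agent~1 rank $S$, then $S'\setminus S$, then $y$. She receives $\rho(S)$ objects of $S$, so receiving $y$ would imply $\rho(S+y)>\rho(S)$.

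Second, $S$ blocks at most $(n-1)|S|+d$ objects. Indeed, if she ranks $S$ first and these objects next, she receives none of them by the first fact, and \eqref{e:share} gives the bound.

Let $F$ be the set of objects in $T_2$ that $B_1$ blocks. If $x\notin F$, then agent~1 receives $x$, because everything she ranks above it lies in $B_1$. Since $x$ is independent of $F$, she fails to receive $x$ with probability at most $\mathbb E|F|/k$.

Let $Z$ count the indices $s$ for which $T_2\cup\{y_1,\dots,y_{s-1}\}$ blocks $y_s$. Each of these sets has fewer than $2k$ objects, so by the second fact it blocks at most $2nk$ objects. Thus
\[
\mathbb EZ\le\frac{2nk^2}{m-2k}.
\]
We compute $\rho(B_1\cup F)$ in two ways, using the first fact each time. Adding $F$ to $B_1$ one object at a time gives $\rho(B_1\cup F)=\rho(B_1)\le k-1$. Adding $y_1,\dots,y_{k-1}$ to $F$ gives $\rho(B_1\cup F)\ge\rho(F)+k-1-Z$. Hence $\rho(F)\le Z$.

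Applying \eqref{e:share} to a report that ranks $F$ first gives $|F|\le nZ+d$. Agent~1 therefore fails to receive $x$ with probability at most
\[
\frac dk+\frac{2n^2k}{m-2k}=\frac14+\frac{8n^2d}{m-8d}<\frac12,
\]
since $m-8d\ge33n^2d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Amanatidis et al.(2017)]{ABCM}
Amanatidis, G., G. Birmpas, G. Christodoulou, and E. Markakis (2017): ``Truthful Allocation Mechanisms Without Payments: Characterization and Implications on Fairness,'' \emph{Proceedings of the ACM Conference on Economics and Computation}.

\bibitem[Aziz(2026)]{Aziz}
Aziz (2026): characterization of picking sequences, as cited in Chernulich and Yenmez (2026).

\bibitem[Babaioff and Manaker Morag(2024)]{BM}
Babaioff, M., and N. Manaker Morag (2024): ``On Truthful Mechanisms without Pareto-efficiency: Characterizations and Fairness,'' arXiv:2411.11131.

\bibitem[Brams and King(2005)]{BK}
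Brams, S. J., and D. L. King (2005): ``Efficient Fair Division: Help the Worst Off or Avoid Envy?'' \emph{Rationality and Society}, 17.

\bibitem[Bu and Tao(2024)]{BT}
Bu, X., and B. Tao (2024): ``Truthful and Almost Envy-Free Mechanism of Allocating Indivisible Goods: the Power of Randomness,'' arXiv:2407.13634.

\bibitem[Caspari(2022)]{Caspari}
Caspari, G. (2022): ``Booster Draft Mechanism for Multi-Object Assignment,'' working paper.

\bibitem[Chakraborty et al.(2021)]{CSS}
Chakraborty, M., U. Schmidt-Kraepelin, and W. Suksompong (2021): ``Picking Sequences and Monotonicity in Weighted Fair Division,'' arXiv:2104.14347.

\bibitem[Chernulich and Yenmez(2026)]{CY}
Chernulich, A., and M. B. Yenmez (2026): ``Who Picks First? Compensatory Fairness When Equal Division Is Impossible,'' arXiv:2611.09685.

\bibitem[Coreno and Balbuzanov(2026)]{CB}
Coreno, J., and I. Balbuzanov (2026): ``Axiomatic Characterizations of Draft Rules,'' arXiv:2204.08300 (first version 2022).

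\bibitem[Ehlers and Klaus(2003)]{EK03}
Ehlers, L., and B. Klaus (2003): ``Coalitional Strategy-Proof and Resource-Monotonic Solutions for Multiple Assignment Problems,'' \emph{Social Choice and Welfare}, 21, 265--280.

\bibitem[Ehlers and Klaus(2004)]{EK04}
Ehlers, L., and B. Klaus (2004): ``Resource-Monotonicity for House Allocation Problems,'' \emph{International Journal of Game Theory}, 32.

\bibitem[Gale(1968)]{Gale}
Gale, D. (1968): ``Optimal Assignments in an Ordered Set: An Application of Matroid Theory,'' \emph{Journal of Combinatorial Theory}, 4.

\bibitem[P\'apai(2000)]{Papai}
P\'apai, S. (2000): ``Strategyproof Assignment by Hierarchical Exchange,'' \emph{Econometrica}, 68.

\bibitem[Shapley and Scarf(1974)]{SS}
Shapley, L., and H. Scarf (1974): ``On Cores and Indivisibility,'' \emph{Journal of Mathematical Economics}, 1.

\end{thebibliography}
\end{document}
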